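\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\DP}{\textsc{DP}}
\newcommand{\dpc}{\textsc{PDPC}}
\newcommand{\F}{{\bf F}}
\newcommand{\problem}[2]{\begin{center}\fbox{\parbox{12.5cm}{#1\\[-2mm]\hrule\vspace{2mm}#2}}\end{center}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{obs}{Observation}

\title{A Short Proof that Planar Disjoint-Paths Completion\\ is Fixed-Parameter Tractable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent {\sc Planar Disjoint Paths Completion} asks for the fewest non-crossing edges that must be drawn in a given region of a plane graph so that $k$ pairs of terminals can be joined by disjoint paths. Adler, Kolliopoulos, and Thilikos proved that $k^{2^k}$ edges suffice whenever any number does, and that the problem can be solved in $f(k)\cdot n^2$ steps. We give a short proof of both results, and lower the first bound to $2^k-1$. Their algorithm enumerates candidate solutions and tests each one by a search for rooted topological minors. Ours draws one fixed graph in the region and solves a single weighted instance of {\sc Disjoint Paths}.
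\end{abstract}

{\bf Keywords}: Disjoint Paths, Plane Completion, Irrelevant Vertices.

\section{Introduction}

Consider a circuit on a one-layer board, in which $k$ pairs of pins have to be connected along tracks that do not touch. If the existing tracks are not enough, we may etch new ones in a free area of the board, and we want to etch as few as possible. Deciding whether any new track is needed is the {\sc Disjoint Paths} problem.

\problem{$\DP(G,s_1,t_1,\ldots,s_k,t_k)$}{
{\bf Input:} A graph $G$ and terminals $s_1,t_1,\ldots,s_k,t_k\in V(G)$.\\
{\bf Question:} Does $G$ contain paths $Q_1,\ldots,Q_k$, with $Q_i$ joining $s_i$ to $t_i$, such that any two of them meet only in common ends?}

This problem is {\sf NP}-complete on planar graphs~\cite{KvL}. It can be solved in $f(k)\cdot n^3$ steps in general~\cite{GM13}, and in $f(k)\cdot n$ steps on planar graphs~\cite{RRSS}. Minimizing the number of new tracks is the problem {\sc Planar Disjoint Paths Completion} (\dpc), defined below.

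\paragraph{Completion problems in the plane.}
Adler, Kolliopoulos, and Thilikos~\cite{AKT} introduced \dpc\ and proved that it is fixed-parameter tractable. Later work treats completions of a plane graph that reduce its diameter~\cite{GRT} or create a prescribed subgraph or topological minor~\cite{CGMRTZ}. For \dpc\ itself we know of no proof other than the original one.

\paragraph{Basic concepts.}
Let $G$ be a graph, not necessarily connected, embedded in the sphere $\Sigma_0$. Take finitely many disjoint open disks that together contain all edges of $G$ and whose closures together contain all vertices. Suppose that their boundaries are simple closed curves meeting $G$, and one another, only in vertices of $G$. These curves form a plane graph $\Gamma$, which may have loops, parallel edges, and closed edges with no vertex. If every block of $\Gamma$ is a cycle, then $\Gamma$ has exactly one face $\F$ other than the disks, and $\F$ is called an {\em outer-cactus set} of $G$. It is disjoint from $G$, and $G$ meets its boundary in a set of vertices denoted by $V(\F)$. The set $\F$ is given by the embedded graph $\Gamma$, and $n$ is the total size of $G$ and $\Gamma$. This is $O(|V(G)|)$ unless $\Gamma$ is padded with empty loops.

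An {\em $\F$-patch} is a plane graph $P$ on $V(\F)$ whose edges are drawn in $\F$.\footnote{In~\cite{AKT} a patch also carries a set ${\bf J}$ that separates its edges from $G$. The union of the disks can always serve as ${\bf J}$, so we omit it. We allow a new edge to be parallel to another edge; in a minimum solution this can happen only if a pair of terminals is listed twice.}

\problem{$\dpc(G,s_1,t_1,\ldots,s_k,t_k,\ell,\F)$}{
{\bf Input:} A graph $G$ embedded in $\Sigma_0$, terminals $s_1,t_1,\ldots,s_k,t_k$, a positive integer $\ell$, and an outer-cactus set $\F$ of $G$.\\
{\bf Parameter:} $k$\\
{\bf Task:} Find an $\F$-patch $P$ with at most $\ell$ edges such that \DP\ has a solution in $G\cup P$, or report that there is none.}

Such a patch is a {\em solution}. The problem {\sc min}-\dpc\ asks for a solution with the fewest edges.

\paragraph{Our results.}
We give a new proof of the main theorem of~\cite{AKT}.

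\begin{theorem}\label{theo:main}
\dpc\ and {\sc min}-\dpc\ can be solved in $f(k)\cdot n^2$ steps, for a computable function $f$. In particular, $\dpc\in{\sf FPT}$.
\end{theorem}

Along the way we show that a minimum solution has at most $2^k-1$ edges (Theorem~\ref{theo:size}). The bound in~\cite{AKT} is $k^{2^k}$.

\subsection{Proof strategy}

\paragraph{The combinatorial step.}
We cut $\F$ open into a disk and show that some optimal solution passes through this disk fewer than $2^k$ times. The tool is a parity argument followed by a reflection. It is the tool of~\cite{AKT}, and Schaefer and \v{S}tefankovi\v{c}~\cite{SS} had used it earlier for string graphs; the use of a circle inversion is theirs. What we add is to work in the cut-open disk and to apply the pigeonhole principle to all its regions at once. This gives the better bound and removes the need to treat disconnected boundaries separately.

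\paragraph{The algorithmic step.}
The proof in~\cite{AKT} lists all candidate patches and all ways in which the paths could run through $G$. It attaches wheels to fix the embeddings, shows that the resulting topological minor models can be stretched to the boundary of $\F$, and then searches for irrelevant vertices for each model. We need none of these constructions. We fill the disk with one {\em web} of $2^k$ rings and charge a toll on the edges that join the web to $G$. A minimum patch is then a cheapest solution of \DP. All tolls lie near the center of the web, so the usual irrelevant vertex algorithm for \DP\ finds a cheapest solution.

Filling a face with a grid is a standard device, used in~\cite{AKT} for the variant with no limit $\ell$; see also~\cite{CGMRTZ}. The point here is that bounded depth suffices, and that this makes it possible to count the new edges as well.

We quote no lemma of~\cite{AKT}. We use three general results, Propositions~\ref{prop:irr}--\ref{prop:dp} below, none of which concerns completions. The proof in~\cite{AKT} relies on versions of the same three.

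\section{Preliminaries}

All arcs are tame (polygonal, say), and we identify a plane graph with its set of points.

\medskip\noindent{\bf Insulation and treewidth.}
A vertex $v$ of a plane graph $H$ is {\em $r$-insulated} from a set $U\subseteq V(H)$ if $H$ has disjoint cycles $C_1,\ldots,C_r$ that bound closed disks $\Delta_1\supseteq\cdots\supseteq\Delta_r$, with $U\cap\Delta_1=\emptyset$ and $v$ in the interior of $\Delta_r$.

The first result is the irrelevant vertex theorem of Robertson and Seymour~\cite{GM22}. See~\cite{AKKLST,Mazoit} for explicit bounds in the planar case.

\begin{proposition}\label{prop:irr}
There is a computable function $g$ with the following property. Let $H$ be a plane graph with $k$ pairwise disjoint pairs of terminals, and let $v$ be $g(k)$-insulated from the set of terminals. If \DP\ has a solution in $H$, then it has one in $H-v$.
\end{proposition}

The second is an algorithmic form of the planar grid theorem~\cite[Lemma~1]{AKKLST}.

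\begin{proposition}\label{prop:grid}
Given a plane graph $H$, a non-empty set $U\subseteq V(H)$, and $r\geq1$, one can find in $2^{(r|U|)^{O(1)}}\cdot|V(H)|$ steps either a vertex that is $r$-insulated from $U$, or a tree decomposition of $H$ of width at most $9(r+1)\lceil\sqrt{|U|+1}\,\rceil$.
\end{proposition}

The third is an instance of the optimization version of Courcelle's theorem~\cite{ALS}. It applies because ``$Z_1,\ldots,Z_k$ are the edge sets of the paths of a solution'' is expressible in monadic second-order logic.

\begin{proposition}\label{prop:dp}
Given a graph $H$ with $k$ pairs of terminals, a set $X\subseteq E(H)$, and a tree decomposition of width $w$, one can find a solution of \DP\ that uses the fewest edges of $X$, or report that there is no solution, in $f_1(k,w)\cdot|V(H)|$ steps, where $f_1$ is computable.
\end{proposition}

\noindent{\bf Routings.}
Fix an instance of \dpc. A {\em routing} is a family of simple curves $Q_1,\ldots,Q_k$ in $G\cup\F$, with $Q_i$ joining $s_i$ to $t_i$, such that any two meet only in common ends. Its {\em bridges} are the components of the sets $Q_i\cap\F$. A routing is {\em optimal} if it has the fewest bridges. A curve can pass between $G$ and $\F$ only at a vertex of $V(\F)$, so the bridges are the edges of an $\F$-patch. Conversely, a solution of \DP\ in $G\cup P$ is a routing whose bridges are edges of $P$. Hence:

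\begin{obs}\label{obs:routing}
Some $\F$-patch makes \DP\ solvable if and only if a routing exists. The bridges of an optimal routing form such a patch with the fewest edges.
\end{obs}

\noindent{\bf Cuts and chords.}
Suppose that $\Gamma$ has $\lambda$ components. Join them into a connected plane graph by $\lambda-1$ disjoint arcs drawn in $\F$, with ends on $\Gamma\setminus V(G)$. These arcs, the {\em cuts}, are chosen arbitrarily and fixed from now on. Each of them joins two different components, so adding it does not split the face. What remains of $\F$ is therefore a single face $D$ of a connected plane graph, and so it is an open disk.

After a small perturbation inside $\F$, a routing meets the cuts in finitely many points, and we consider only such routings. The {\em chords} of a routing are the components of the sets $Q_i\cap D$. Every bridge contains at least one chord.

\section{A bound on the size of the patch}

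\begin{theorem}\label{theo:size}
If an instance of \dpc\ has a solution, then it has one with at most $2^k-1$ edges.
\end{theorem}

By Observation~\ref{obs:routing}, this follows from the next lemma, which is also the form we need for the algorithm.

\begin{lemma}\label{lem:chords}
If a routing exists, then some optimal routing has fewer than $2^k$ chords.
\end{lemma}

\begin{proof}
Choose an optimal routing $Q_1,\ldots,Q_k$ with the fewest chords, and suppose that it has at least $2^k$ of them.

Every chord separates the disk $D$, so the chords divide $D$ into more than $2^k$ regions. Fix a region $R_0$. Label each region $R$ by the vector in $\{0,1\}^k$ whose $i$th entry is the parity of the number of chords of $Q_i$ separating $R$ from $R_0$. Two distinct regions have the same label. Join them by an arc $\gamma$ in $D$ that crosses each chord separating them once and meets no other chord. Then $\gamma$ crosses at least one chord, and it crosses each $Q_i$ an even number of times.

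Thicken $\gamma$ to a closed disk $B\subseteq D$ that meets the routing in one short arc for each crossing. Call these arcs {\em rungs}. By a homeomorphism, identify $\Sigma_0$ with $\mathbb{C}\cup\{\infty\}$ so that $B$ is the unit disk and the rungs are vertical segments. The map $\iota(x)=1/x$ exchanges the inside and the outside of $B$. On the unit circle it is complex conjugation, so it exchanges the two ends of every rung.

Along each $Q_i$, pair the first rung with the second, the third with the fourth, and so on. For each pair, let $S$ be the subarc of $Q_i$ that runs outside $B$ from an end of one rung to an end of the other. Then $\iota(S)$ runs inside $B$ and joins the two remaining ends of these rungs. Replace $S$ and the two rungs by $\iota(S)$, for all pairs at once. No rung remains, nothing is added outside $B$, and the arcs $\iota(S)$ are pairwise disjoint because the arcs $S$ are. So the result is again a routing.

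The number of bridges of a curve is one less than its number of components outside $\F$. Likewise, its number of chords is one less than its number of components outside $D$. Each replacement puts an arc inside $D$ in place of a subarc with both ends in $D$, so it can only delete such components. Thus the new routing is still optimal. The two rungs of a pair lie on different chords, so each $S$ leaves $D$, and the number of chords has decreased. This is a contradiction.
\end{proof}

\section{Reducing \dpc\ to weighted disjoint paths}

\subsection{The web}

Put $q=2^k$ and mark $q$ points, called {\em gates}, in the interior of each cut. Walk once around the boundary of $D$. Each visit of this walk to a gate or to a vertex of $V(\F)$ is a {\em port}. We picture $D$ as a round disk with the ports on its boundary circle. Different ports may be the same point of $\Sigma_0$; for example, each gate gives two ports.

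Draw $q$ concentric {\em rings} in $D$ around its center $z$, numbered $1,\ldots,q$ from the outside. From each port draw $q$ {\em spokes} to $z$, so that spokes meet only at their ends and each spoke crosses each ring once. (If there are fewer than two ports, no chord can exist, and we draw only $z$.) Let $H$ be the plane graph formed by $G$, the rings, and the spokes, where the gates, the crossing points, and $z$ are new vertices. The cuts and the edges of $\Gamma$ are not part of $H$. A {\em toll edge} is an edge of $H$ that lies in $\F$ and has an end in $V(G)$.

There are $O(qn)$ ports, so $H$ has size $O(q^3n)$ and can be built in $O(q^3n)$ steps. Every toll edge has an end on ring~$1$, and this end is within distance $q$ of $z$.

\subsection{The reduction}

\begin{lemma}\label{lem:web}
Every solution of \DP\ in $H$ is a routing, and it uses twice as many toll edges as it has bridges. If a routing exists, then some solution of \DP\ in $H$ is an optimal routing.
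\end{lemma}

\begin{proof}
We have $H\subseteq G\cup\F$, and the toll edges used by a solution are exactly the first and the last edge of each of its bridges. This proves the first statement.

For the second, take an optimal routing with fewer than $q$ chords, by Lemma~\ref{lem:chords}. Each point where it meets a cut is the start of a different chord, so there are fewer than $q$ such points. Slide them along the cuts onto gates, by a homeomorphism that maps each cut to itself and is the identity outside $\F$. Now every chord joins two ports.

Fewer than $q$ chords end at any port. So we can give each end of a chord its own spoke at that port, in the order in which the chords leave the port. Number all spokes consecutively around $z$. A chord with spokes $a<b$ determines the interval $[a,b]$. These intervals have distinct ends, and any two are disjoint or nested, because chords do not cross.

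List the chords in order of non-decreasing interval length. If the $j$th chord has interval $[a,b]$, replace it by the path of $H$ that follows spoke $a$ from its port to ring $j$, follows ring $j$ across the spokes $a+1,\ldots,b-1$, and returns along spoke $b$ to its port.

No two of these paths meet in $D$. This is clear if their intervals are disjoint. Otherwise the $j$th interval lies strictly inside the $j'$th, and $j<j'$. The $j$th path then uses only rings $1,\ldots,j$ and spokes of its own interval, while the $j'$th path meets these spokes only on ring $j'$.

We have obtained a routing contained in $H$. Its part in $G$ is unchanged, so it is still optimal.
\end{proof}

\section{Removing irrelevant vertices}

It remains to find a solution of \DP\ in $H$ with the fewest toll edges. Rerouting along toll-free cycles costs nothing, so the algorithm for the unweighted problem~\cite{GM13,AKKLST} needs almost no change.

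\begin{lemma}\label{lem:toll}
Let $H$ be a plane graph with $k$ pairs of terminals and a vertex $z$. Let $X$ be a set of edges, each having an end within distance $d$ of $z$. Then one can find a solution of \DP\ that uses the fewest edges of $X$, or report that there is no solution, in $f_2(k,d)\cdot|V(H)|^2$ steps, where $f_2$ is computable.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:grid} with $r=d+g(k)$ and with $U$ consisting of $z$ and the terminals. If it returns a tree decomposition, finish by Proposition~\ref{prop:dp}. Otherwise it returns a vertex $v$ insulated from $U$ by cycles $C_1,\ldots,C_r$, and we delete $v$ and repeat. There are at most $|V(H)|$ rounds, each linear in $|V(H)|$. We have to show that the deletion preserves both the hypothesis and the optimum.

A path from $z$ to a vertex of $\Delta_{d+1}$ meets all of $C_1,\ldots,C_{d+1}$, so it has length more than $d$. Hence deleting $v$ preserves the hypothesis on $X$, and the $g(k)$ cycles $C_{d+1},\ldots,C_r$ contain no edge of $X$.

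Let $Q_1,\ldots,Q_k$ be a solution in $H$ that passes through $v$, and let
\[
H_0=Q_1\cup\cdots\cup Q_k\cup C_{d+1}\cup\cdots\cup C_r .
\]
In $H_0$, split each terminal into one copy for each path ending there. The terminals lie outside $\Delta_1$, so the graph remains plane and $v$ remains $g(k)$-insulated from them. The pairs are now disjoint, and Proposition~\ref{prop:irr} gives a solution that avoids $v$. Identifying the copies again, we get a solution in $H_0-v$. Every edge of $X$ that it uses lies on some $Q_i$. So $H-v$ has a solution that is at least as cheap.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Build $H$ and apply Lemma~\ref{lem:toll}, with $X$ the set of toll edges and $d=2^k$. Since $H$ has size $O(8^kn)$, this takes $f(k)\cdot n^2$ steps. By Lemma~\ref{lem:web}, either we learn that there is no routing, or we obtain an optimal one. In the second case its bridges solve {\sc min}-\dpc, by Observation~\ref{obs:routing}. To solve \dpc, compare their number with $\ell$.
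\end{proof}

\section{Remarks and open problems}

For fixed $k$ the reduction to $H$ takes linear time, and the quadratic factor comes only from deleting vertices one at a time in Lemma~\ref{lem:toll}. Methods that delete many irrelevant vertices at once~\cite{RRSS,GKST} are natural candidates for removing it. We have not pursued this.

Adler, Kolliopoulos, and Thilikos~\cite{AKT} also ask about patching an unbounded number of faces. Our argument does not settle that case. One web per face would spread the tolls over the whole graph, and the insulating cycles would no longer be free.

\end{document}
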